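\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{geometry}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\kf}{\Bbbk}
\newcommand{\ft}{\mathbb{F}_2}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\stp}{\mathscr{P}}
\newcommand{\f}{\mathscr{F}}
\newcommand{\cala}{\mathscr{A}}
\newcommand{\calc}{\mathscr{C}}
\newcommand{\forget}{\mathscr{O}}
\newcommand{\qa}{\mathfrak{Q}}
\newcommand{\per}{\mathrm{Per}}
\newcommand{\prt}{\mathsf{Part}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\br}[1]{\langle #1\rangle}
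\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Steenrod squares, exterior powers and periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Strict polynomial functor, Steenrod algebra, Peterson hit problem, representation stability, Ringel duality.}
\subjclass[2020]{Primary 55S10, 20G43}

\begin{document}

\begin{abstract}
A short proof is given of Powell's theorem that, at the prime $2$, the Steenrod indecomposables of the layers of the polynomial filtration of the symmetric powers are periodic. One identity, for matrices acting on exterior powers, gives both the algebra isomorphism behind Harman's periodicity equivalence and its compatibility with the Steenrod squares. The cases in which the original modulus has to be doubled are determined.
\end{abstract}

\maketitle

\section{Introduction}

The mod $2$ Steenrod algebra $\cala$ acts naturally on the symmetric algebra $S^*(V)$ of a finite-dimensional $\ft$-vector space, and the Peterson hit problem asks for the indecomposables of this action (see \cite{WW}). In order to treat all $V$ at once, Powell \cite{Pow} uses the polynomial filtration $p_dS^*$ and introduces
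\[
\qa^*_d:=\ft\otimes_\cala\big(p_dS^*/p_{d-1}S^*\big).
\]
The degree $n$ part $\qa^n_d$ surjects onto the $d$th layer of the degree $n$ indecomposables of $S^*$, and it belongs to the category $\stp_d$ of strict polynomial functors of degree $d$.

The main theorem of \cite{Pow} states that, for fixed $t=n-d$, these functors are periodic in $d$. Let $\stp_d^{\geq c}\subset\stp_d$ consist of the functors that vanish in dimensions less than $c$. Functors of different degrees are compared by means of Harman's equivalence \cite{Har}
\[
\per_{d,e}:\stp_d^{\geq d-t}\stackrel{\cong}{\longrightarrow}\stp_e^{\geq e-t},
\]
which sends the simple functor $L_\lambda$ to $L_{\lambda\bullet1^{e-d}}$, where $\bullet1^{e-d}$ appends $e-d$ parts equal to $1$. In characteristic $p$, write $q(t)$ for the least power of $p$ that is strictly greater than $t$. This note proves the theorem, including the existence of the equivalence.

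\begin{THM}\label{THM:main}
(Theorems \ref{thm:per} and \ref{thm:main}.) Work over $\ft$. Let $n=d+t$, where $d\geq2t\geq0$, and let $e>d$ satisfy $e\equiv d\bmod q(t)$. Then $\per_{d,e}$ exists, $\qa^n_d$ and $\qa_e^{n+e-d}$ lie in its source and target respectively, and
\[
\per_{d,e}(\qa^n_d)\cong\qa_e^{n+e-d}.
\]
\end{THM}

The modulus printed in \cite[Theorem 1]{Pow}, following \cite{Har}, is $2^{\lceil\log_2t\rceil}$, read as $1$ for $t=0$. This equals $q(t)$ unless $t$ is a power of $2$, when it is $t$ instead of $2t$. So the printed hypothesis allows one further case: $t$ is a power of $2$ and $e-d$ is an odd multiple of $t$. In that case the printed statement fails, because no such equivalence exists (Proposition \ref{prop:sharp}). For $t=1$ this agrees with the period two observed in \cite{Pow}. Hence Theorem \ref{THM:main} covers every case of the original statement in which $\per_{d,e}$ exists.

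The proof can be summarized in a few lines. A matrix $g=(g_{ij})_{0\leq i,j\leq t}$ acts on $\Lambda^d(V\otimes\ft^{t+1})$, and so gives an endomorphism $\br{g}_d$ of a certain direct summand $E_d$. There is a linear bijection $\theta:\End(E_d)\to\End(E_e)$ such that
\begin{equation}\label{eqn:intro}
\br{g}_e=g_{00}^{\,e-d}\;\theta\br{g}_d .
\end{equation}
Applied to a product of generic matrices, this shows that $\theta$ is multiplicative, since raising to the power $q(t)$ is additive. The functor $\per_{d,e}$ is the extension of $\theta$ given by Ringel duality. The total Steenrod square is $\br{\phi}_d$ for a matrix $\phi$ with $\phi_{00}=1$, so \eqref{eqn:intro} shows that $\theta$ preserves it. The theorem follows by taking cokernels.

In \cite{Pow}, the Steenrod action is lifted to $\stp_d$ by comparing morphisms in two functor categories, using exponential functors and results of Kuhn. The presentations of $\qa^n_d$ and $\qa_e^{n+e-d}$ are then matched by appealing to Harman's construction. That construction shows that the structure constants for maps between permutation modules are integer-valued polynomials, applies Lucas' theorem and transports the outcome by Schur--Weyl duality. Here the matrix $\phi$ and the identity \eqref{eqn:intro} replace all of these steps, and no result of \cite{Pow} or \cite{Har} is assumed. Standard tilting theory is retained, since $\per_{d,e}$ is defined by it; it has no other role in the proof of Theorem \ref{THM:main}.

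Several ingredients come from earlier work. Presenting $\qa^n_d$ by tilting objects is Powell's idea, and extending an isomorphism of their endomorphism algebras is Harman's. Periodicity of the algebras in question goes back to Martin and Woodcock \cite{MW} and to Henke and Koenig \cite{HK}. Hone et al.\ \cite{HKPSYZ} realize the periodic equivalences by semisimplification functors, and impose the strict inequality used in $q(t)$. Calculating with generic matrices is the classical approach to Schur algebras \cite{Gre}; Fang, Henke and Koenig \cite{FHK} combine such calculations on exterior powers with Ringel duality for a different family of equivalences. The description of the layers in Section \ref{sect:filt} is known \cite{Kuh97,Kuh98,Hai,Pow}, and is given a direct proof.

For completeness, the companion results on Grothendieck groups \cite[Theorem 2, Corollary 3]{Pow} are also deduced, with the modulus $q(t)$, in Theorem \ref{thm:groth}.

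\bigskip
{\bf Organization of the paper:}
Section \ref{sect:strict} contains the background and defines $\br{g}_d$. Section \ref{sect:filt} identifies the total square, and Section \ref{sect:per} proves \eqref{eqn:intro} and constructs the equivalence. The proof of Theorem \ref{THM:main} is completed in Section \ref{subsect:main}; the remainder of Section \ref{sect:stab} gives the two complements.

\begin{nota}
The field $\kf$ has characteristic $p>0$. Sequences and matrices are indexed from $0$, and $|\cdot|$ is the sum of the entries. The conjugate of a partition $\lambda$ is $\lambda'$, and $\Lambda^\omega:=\bigotimes_i\Lambda^{\omega_i}$.
\end{nota}

\section{Strict polynomial functors and exterior powers}\label{sect:strict}

This section states the standard results that are used and describes the morphisms between tensor products of exterior powers.

\subsection{The highest weight structure}

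For strict polynomial functors, see \cite{FS}. The forgetful functor $\forget$ from $\stp_d$ to the category $\f$ of ordinary functors on finite-dimensional vector spaces is exact and faithful. All functors in $\stp_d$ are taken to have finite-dimensional values. This is harmless: $\stp_d^{\geq c}$ is then the category of finite-dimensional modules over a finite-dimensional algebra, and equivalences between such categories extend to all modules.

The following facts are classical (see \cite{Don93}, \cite[Appendix]{Don98} and \cite{Kra}).

\begin{itemize}
\item[(a)] $\stp_d^{\geq c}$ is a highest weight category. Its weights form the set $\prt_d^{\geq c}$ of partitions $\lambda$ of $d$ with $\lambda'_0\geq c$, with the dominance order $\trianglelefteq$. Its simple, costandard and indecomposable tilting objects $L_\lambda$, $\nabla_\lambda$, $T_\lambda$ are those of $\stp_d$.
\item[(b)] $\Lambda^{\lambda'}$ is the direct sum of $T_\lambda$ and of copies of $T_\mu$ with $\mu\triangleleft\lambda$.
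\end{itemize}

Ringel duality is used in the following well-known form.

\begin{prop}\label{prop:ringel}
Let $\calc_1$, $\calc_2$ be highest weight categories with the same finite poset of weights. A $\kf$-linear equivalence $\Theta$ between their subcategories of tilting objects that preserves the label of each $T_\lambda$ extends to an equivalence $\calc_1\to\calc_2$ that preserves the label of each $L_\lambda$.
\end{prop}

\begin{proof}
Put $T=\bigoplus_\lambda T_\lambda$. By \cite[Theorem 6]{Rin} (see also \cite[A4]{Don98}), $\End(T)$ is quasi-hereditary for the opposite order, with indecomposable projectives $\Hom(T,T_\lambda)$. Moreover, $\Hom(T,-)$ is an equivalence of exact categories from the $\nabla$-filtered objects to the standardly filtered modules, taking $\nabla_\lambda$ to the standard module labelled $\lambda$.

Thus $\Theta$ extends to an exact equivalence between the $\nabla$-filtered objects of $\calc_1$ and $\calc_2$, preserving the $\nabla_\lambda$. The injective hull of a $\nabla$-filtered object is $\nabla$-filtered, with $\nabla$-filtered cokernel. So this equivalence matches the injectives of $\calc_1$ and $\calc_2$, and extends further by injective copresentations. Finally, $L_\lambda$ is the socle of $\nabla_\lambda$.
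\end{proof}

\subsection{Matrices acting on exterior powers}

Fix $t\in\nat$ and let $U$ have basis $u_0,\ldots,u_t$, so that
\[
\Lambda^d(V\otimes U)=\bigoplus_{\omega\in\nat^{t+1},\ |\omega|=d}\Lambda^\omega(V).
\]
A matrix $g$ with entries in a commutative $\kf$-algebra $K$ acts on $U\otimes K$ by $u_j\mapsto\sum_ig_{ij}u_i$. Expanding in the entries of $g$ gives
\[
\Lambda^d(1\otimes g)=\sum_{|A|=d}g^A\xi_A,\qquad g^A:=\prod_{i,j}g_{ij}^{A_{ij}},
\]
where $A$ runs over $(t+1)\times(t+1)$ matrices with entries in $\nat$. Each $\xi_A$ is a morphism $\Lambda^\alpha\to\Lambda^\beta$ of $\stp_d$, where $\alpha$ lists the column sums and $\beta$ the row sums of $A$. In particular, the diagonal matrix with entries $\omega$ gives the projection $\epsilon_\omega$ onto $\Lambda^\omega$.

\begin{lem}\label{lem:basis}
(Cf.\ \cite{Don93}.) The $\xi_A$ for which $A$ has column sums $\alpha$ and row sums $\beta$ form a basis of $\Hom_{\stp_d}(\Lambda^\alpha,\Lambda^\beta)$.
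\end{lem}

\begin{proof}
For an ordered decomposition $J=(J_0,\ldots,J_t)$ of the standard basis of $\kf^d$ into subsets, let $v_J$ be the tensor product of the wedge products of the $J_i$. Fix such a decomposition $I$ with sizes $\alpha$. The images of $v_I$ under linear maps $\kf^d\to V$ span $\Lambda^\alpha(V)$, so a morphism $f$ is determined by $f(v_I)$. This element has weight $(1,\ldots,1)$, hence is a combination of the $v_J$ with sizes $\beta$.

Call the matrix $(|J_i\cap I_j|)_{i,j}$ the type of $J$. The permutations preserving each $I_j$ act on $f(v_I)$ by their sign, and act transitively on the $J$ of a given type. So $f$ is determined by one coefficient for each type. On the other hand, $\xi_A(v_I)$ is the sum, with signs, of all the $v_J$ of type $A$, so the $\xi_A$ are linearly independent.
\end{proof}

\begin{nota}
For $d\geq t$, set
\[
E_d:=\bigoplus_{|\omega|=d,\ \omega_0\geq d-t}\Lambda^\omega .
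\]
This lies in $\stp_d^{\geq d-t}$, because each $\Lambda^{\omega_0}$ vanishes in dimensions less than $d-t$. Let $\br{g}_d\in\End(E_d)\otimes K$ be the restriction of $\Lambda^d(1\otimes g)$ to $E_d$, followed by the projection onto $E_d$.
\end{nota}

Call $A$ \emph{bounded} if its entries outside row $0$ sum to at most $t$, and so do its entries outside column $0$. By Lemma \ref{lem:basis}, the $\xi_A$ with $A$ bounded and $|A|=d$ form a basis of $\End(E_d)$, and
\begin{equation}\label{eqn:expand}
\br{g}_d=\sum_{A\text{ bounded},\ |A|=d}g^A\xi_A .
\end{equation}

\section{The polynomial filtration and the total square}\label{sect:filt}

In this section $\kf=\ft$, and the Steenrod action on the layers is expressed by a single matrix. Recall that $p_dS^n$ is the largest subfunctor of $S^n$ of degree at most $d$, that is, with vanishing $(d+1)$st cross-effect. Write $\gr_d^n:=p_dS^n/p_{d-1}S^n$.

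Let $U_\infty$ have basis $(u_i)_{i\in\nat}$, with $u_i$ in degree $2^i$, and set $\phi(u_i):=u_i+u_{i+1}$.

\begin{prop}\label{prop:layers}
There is a natural graded isomorphism $\Lambda^d(V\otimes U_\infty)\cong\gr_d^*(V)$, under which the total square $Sq=\sum_kSq^k$ acts as $\Lambda^d(1\otimes\phi)$.
\end{prop}

\begin{proof}
The map $v\otimes u_i\mapsto v^{2^i}$ identifies $V\otimes U_\infty$ with a subspace of $S^*(V)$ that is closed under squaring. Let $F_d$ be the span of the products of at most $d$ elements of this subspace. A square counts as one factor, so multiplication induces a natural surjection $\Lambda^d(V\otimes U_\infty)\to F_d/F_{d-1}$.

Choose a basis $(x_a)$ of $V$. By binary expansion, the products of distinct elements $x_a^{2^i}$ are exactly the monomials, each occurring once. By induction, those with fewer than $d$ factors span $F_{d-1}$. Hence the surjection is bijective, and the $F_d$ exhaust $S^*$. Since $Sq$ is multiplicative and $Sq(v^{2^i})=v^{2^i}+v^{2^{i+1}}$, it acts on $F_d/F_{d-1}$ as stated.

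It remains to see that $F_d=p_dS^*$. As $F_d$ is a quotient of a sum of tensor powers of degree at most $d$, it is contained in $p_dS^*$. Conversely, let $j$ be least such that $p_dS^n\subset F_j$, and suppose that $j>d$. Then $p_dS^n$ has non-zero image in some summand $\Lambda^\omega$ of $F_j/F_{j-1}$. This summand embeds in the $j$th tensor power, which therefore has a non-zero subfunctor $G$ of degree less than $j$. But, for $0\neq x\in G(V)$, the image of $x$ under the diagonal $V\to V_1\oplus\cdots\oplus V_j$ (where $V_i=V$) has component $x$ in $V_1\otimes\cdots\otimes V_j$. So the $j$th cross-effect of $G$ is non-zero, a contradiction.
\end{proof}

Thus $\gr_d^n$ is a sum of functors $\Lambda^\omega$, and the $Sq^k$ are morphisms of $\stp_d$. Since $\forget$ is faithful, these are the only lifts of the $Sq^k$, and the resulting strict polynomial structure on $\qa^n_d$ is that of \cite{Pow}.

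The summand $\Lambda^\omega$ has degree $d+w(\omega)$, where
\[
w(\omega):=\sum_{i\geq1}(2^i-1)\omega_i .
\]
If $w(\omega)\leq t$, then $\omega_i=0$ for $i>t$ and $d-\omega_0\leq t$. Therefore, for $s\leq t\leq d$, the functor $\gr_d^{d+s}$ is the summand of $E_d$ defined by the idempotent $\pi_{d,s}:=\sum_{w(\omega)=s}\epsilon_\omega$. In this range of degrees $u_{t+1}$ does not occur, so $\phi$ may be regarded as an endomorphism of $U$ by setting $u_{t+1}=0$.

\begin{cor}\label{cor:presentation}
For $0\leq s\leq t\leq d$, the functor $\qa_d^{d+s}$ is the cokernel in $\stp_d$ of
\[
\big(\pi_{d,s}\,\br{\phi}_d\,\pi_{d,r}\big)_{r}\ :\ \bigoplus_{0\leq r<s}\pi_{d,r}E_d\longrightarrow\pi_{d,s}E_d .
\]
In particular, it lies in $\stp_d^{\geq d-t}$.
\end{cor}

\begin{proof}
The $r$th component is $Sq^{s-r}:\gr_d^{d+r}\to\gr_d^{d+s}$. The $Sq^k$ generate $\cala$, and $\gr_d^m=0$ for $m<d$.
\end{proof}

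\section{Periodicity for strict polynomial functors}\label{sect:per}

Here $\kf$ is any field of characteristic $p$. Assume that $d\geq2t$ and that $N:=e-d>0$ is divisible by $q:=q(t)$. A superscript $+$ means that $N$ is added to the entry $\omega_0$ of a sequence, or to the entry $A_{00}$ of a matrix.

\subsection{The matrix identity}

Boundedness does not involve $A_{00}$, and it forces the other entries of $A$ to sum to at most $2t\leq d$. So $A\mapsto A^+$ is a bijection from the bounded matrices with sum $d$ to those with sum $e$, and
\[
\theta:\End(E_d)\to\End(E_e),\qquad\xi_A\mapsto\xi_{A^+},
\]
is a linear bijection. It sends $\epsilon_\omega$ to $\epsilon_{\omega^+}$. Since $g^{A^+}=g_{00}^Ng^A$, equation \eqref{eqn:expand} gives
\begin{equation}\label{eqn:key}
\br{g}_e=g_{00}^N\,\theta\br{g}_d
\end{equation}
for every matrix $g$ over every commutative $\kf$-algebra.

\begin{prop}\label{prop:theta}
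The map $\theta$ is an isomorphism of algebras.
\end{prop}

\begin{proof}
Let $g$, $h$ be generic matrices over $K=\kf[g_{ij},h_{ij}]$, and let $D=\mathrm{diag}(1,z,\ldots,z)$. Define the $K$-linear map $\tau:K[z]\to K$ by $\tau(z^i)=1$ for $i\leq t$ and $\tau(z^i)=0$ for $i>t$. The matrix $D$ acts on $\Lambda^\omega$ by $z^{|\omega|-\omega_0}$, so $\tau\Lambda^m(1\otimes D)$ is the projection onto $E_m$. Hence
\[
\br{g}_m\br{h}_m=\tau\br{gDh}_m\qquad\text{for }m=d,e.
\]
Now $(gDh)_{00}=g_{00}h_{00}+zy$ for some $y\in K$. As $N$ is a multiple of the power $q>t$ of $p$,
\[
(gDh)_{00}^N\equiv(g_{00}h_{00})^N\mod z^{t+1}.
\]
Applying \eqref{eqn:key} to $g$, $h$ and $gDh$ therefore gives
\[
(g_{00}h_{00})^N\,\theta\br{g}_d\,\theta\br{h}_d
=\br{g}_e\br{h}_e
=\tau\big((gDh)_{00}^N\,\theta\br{gDh}_d\big)
=(g_{00}h_{00})^N\,\theta\big(\br{g}_d\br{h}_d\big).
\]
Cancel $(g_{00}h_{00})^N$ and compare the coefficients of $g^Ah^B$ to obtain $\theta(\xi_A)\theta(\xi_B)=\theta(\xi_A\xi_B)$.
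\end{proof}

\subsection{The equivalence}

\begin{thm}\label{thm:per}
There is an equivalence $\per_{d,e}:\stp_d^{\geq d-t}\to\stp_e^{\geq e-t}$ that sends $E_d$ to $E_e$ and induces $\theta$ on endomorphisms. It sends each summand $\Lambda^\omega$ of $E_d$ to $\Lambda^{\omega^+}$, and $L_\lambda$ to $L_{\lambda\bullet1^N}$.
\end{thm}

\begin{proof}
One has $(\lambda\bullet1^N)'=(\lambda')^+$. Since $d-t\geq t$, concatenation is thus a bijection $\prt_d^{\geq d-t}\to\prt_e^{\geq e-t}$. It is an isomorphism of posets, as it adds $N$ to every partial sum of $\lambda'$.

Up to the order of their factors, the summands $\Lambda^\omega$ of $E_d$ are the $\Lambda^{\lambda'}$ with $\lambda\in\prt_d^{\geq d-t}$. By (b), the tilting objects of $\stp_d^{\geq d-t}$ are therefore the summands of finite sums of copies of $E_d$; the same holds in degree $e$. So $\theta$ defines an equivalence $\Theta$ between the subcategories of tilting objects, with $\Theta(\Lambda^\omega)=\Lambda^{\omega^+}$.

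By (b) again, $T_\lambda$ is the only indecomposable summand of $\Lambda^{\lambda'}$ that is not a summand of any $\Lambda^{\mu'}$ with $\mu\triangleleft\lambda$. Hence $\Theta(T_\lambda)\cong T_{\lambda\bullet1^N}$, and Proposition \ref{prop:ringel} applies.
\end{proof}

\begin{rem}
This is the equivalence of \cite[Theorem 2.8]{Har} that is used in \cite{Pow}. Indeed, the formula for $\xi_A(v_I)$ in Lemma \ref{lem:basis} shows that the sign-twisted Schur functor takes the $\xi_A$ to the Carter--Lusztig maps between permutation modules. Harman identifies such maps in degrees $d$ and $e$ when only $A_{00}$ differs, which is the rule defining $\theta$. The choice of extension from the tilting objects is immaterial: the proof of Theorem \ref{thm:main} applies to any right exact functor that induces $\theta$.
\end{rem}

\section{Representation stability for $\qa^*_d$}\label{sect:stab}

This section proves the main theorem, examines the modulus and passes to Grothendieck groups.

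\subsection{The main theorem}\label{subsect:main}

Theorem \ref{THM:main} is the case $s=t$ of the following.

\begin{thm}\label{thm:main}
Let $\kf=\ft$, $d\geq2t$ and $e>d$ with $e\equiv d\bmod q(t)$. For $0\leq s\leq t$, the equivalence $\per_{d,e}:\stp_d^{\geq d-t}\to\stp_e^{\geq e-t}$ sends $\qa_d^{d+s}$ to $\qa_e^{e+s}$.
\end{thm}

\begin{proof}
Since $\phi_{00}=1$, equation \eqref{eqn:key} gives $\theta\br{\phi}_d=\br{\phi}_e$. Since $w(\omega)$ does not involve $\omega_0$, one has $\theta(\pi_{d,r})=\pi_{e,r}$ for $r\leq t$. So $\per_{d,e}$ takes the morphism of Corollary \ref{cor:presentation} for $d$ to the one for $e$, and it preserves cokernels.
\end{proof}

\subsection{The modulus}

The next result deals with the case of \cite[Theorem 1]{Pow} that Theorem \ref{THM:main} excludes.

\begin{prop}\label{prop:sharp}
Let $\kf=\ft$, let $t$ be a power of $2$, let $d\geq2t$, and let $e-d>0$ be an odd multiple of $t$. No equivalence $\stp_d^{\geq d-t}\to\stp_e^{\geq e-t}$ sends every $L_\lambda$ to $L_{\lambda\bullet1^{e-d}}$.
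\end{prop}

\begin{proof}
Such an equivalence respects the order on weights, so it preserves standard, costandard and tilting objects, compatibly with the labels. It sends $\Lambda^d=L_{(1^d)}$ to $\Lambda^e$. By Pieri's rule, the costandard factors of $\Lambda^{d-t}\otimes\Lambda^t$ are the $\nabla_{(2^j,1^{d-2j})}$ for $0\leq j\leq t$, each occurring once. A tilting object is determined by its costandard factors, so $\Lambda^{d-t}\otimes\Lambda^t$ is sent to $\Lambda^{e-t}\otimes\Lambda^t$.

By Lemma \ref{lem:basis}, the only non-zero morphisms between $\Lambda^d$ and $\Lambda^{d-t}\otimes\Lambda^t$ are the coproduct and the product. Their composite on $\Lambda^d$ is $\binom dt$. So $\Lambda^d$ is a direct summand of $\Lambda^{d-t}\otimes\Lambda^t$ if and only if $\binom dt$ is odd, and likewise for $e$. But $(1+z)^{e-d}\equiv1+z^t$ modulo $(2,z^{t+1})$, so $\binom dt$ and $\binom et$ have opposite parities.
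\end{proof}

\subsection{Grothendieck groups}

Let $\kf=\fp$. Write $\f_d^{\geq c}\subset\f$ for the functors of degree at most $d$ that vanish in dimensions less than $c$, and $G_0$ for the Grothendieck group of objects of finite length. A partition is $p$-restricted if $\lambda_i-\lambda_{i+1}<p$ for all $i$. Two further standard facts are needed here (see \cite{Kuh94,Kuh02}).

\begin{itemize}
\item[(c)] $G_0(\f_d^{\geq c})$ is free on the classes $[\forget L_\lambda]$, for $p$-restricted $\lambda$ with $|\lambda|\leq d$ and $\lambda'_0\geq c$.
\item[(d)] (Steinberg's theorem.) Every partition is of the form $\lambda=\mu+p\nu$ for partitions $\mu,\nu$ with $\mu$ $p$-restricted, and then $L_\lambda\cong L_\mu\otimes L_\nu^{(1)}$. The Frobenius twist satisfies $\forget L_\nu^{(1)}\cong\forget L_\nu$.
\end{itemize}

The induction in the following proof is Powell's, in condensed form.

\begin{thm}\label{thm:groth}
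Let $d>2t$ and let $N=e-d>0$ be divisible by $q(t)$. Concatenation defines an isomorphism $\bullet1^N:G_0(\f_d^{\geq d-t})\to G_0(\f_e^{\geq e-t})$, and
\[
[\forget\,\per_{d,e}X]=[\forget X]\bullet1^N\qquad\text{for all }X\in\stp_d^{\geq d-t}.
\]
In particular, for $p=2$, it sends $[\qa_d^{d+t}]$ to $[\qa_e^{e+t}]$.
\end{thm}

\begin{proof}
Put $c=d-t>t$. A partition of size at most $e$ with at least $c+N$ parts has at most $t$ parts exceeding $1$, hence more than $N$ parts equal to $1$. So concatenation is a bijection between the bases given by (c).

For $c\leq j\leq d$, Theorem \ref{thm:per} applies to $(j,j-c)$ in place of $(d,t)$, and induces $\sigma:G_0(\stp_j^{\geq c})\to G_0(\stp_{j+N}^{\geq c+N})$. It satisfies $\sigma[\Lambda^a\otimes\Lambda^\rho]=[\Lambda^{a+N}\otimes\Lambda^\rho]$ for $a\geq c$. By (b), the classes $[\Lambda^{\lambda'}]$ span the Grothendieck groups, so
\[
\sigma(xy)=\sigma(x)y\qquad\text{for }x\in G_0(\stp_j^{\geq c}),\ y\in G_0(\stp_i),\ i+j\leq d.
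\]

The equality $\forget\sigma(x)=\forget(x)\bullet1^N$ is now proved by induction on $j$. It suffices to take $x=[L_\lambda]$, and the equality is clear if $\lambda$ is $p$-restricted. Otherwise write $\lambda=\mu+p\nu$ as in (d), with $\nu\neq0$. Since $p|\nu|\leq d<2c$, the partition $\nu$ has fewer than $c$ parts, so $\mu$ has at least $c$. The class $x'=[L_\mu][L_\nu]$ has degree less than $j$ and satisfies $\forget x'=\forget x$. Moreover,
\[
\forget\sigma(x)=\forget\big(\sigma[L_\mu]\big)\cdot[\forget L_\nu]=\forget\sigma(x'),
\]
so the inductive hypothesis applies. The last assertion follows from Theorem \ref{thm:main}.
\end{proof}

\end{document}
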